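\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
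\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tbox}{\mathbin{\widetilde\boxtimes}}

\begin{document}

\title{Metaplectic Satake equivalences for ramified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the twisted geometric Satake equivalence of Finkelberg and Lysenko from split groups to ramified groups, wild ramification included. In contrast with the untwisted case, the dual group is in general not the group of inertia invariants in the dual group of the split form, and it can depend on the special parahoric.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraic closure of $\mathbb F_p$, and let $F=k(\!(t)\!)$, with absolute Galois group $I$. Let $G$ be a connected reductive $F$-group, let $\cG$ be a special parahoric model of $G$ over $\cO=k[\![t]\!]$, and let $\Gr=LG/L^+\cG$ be its affine Grassmannian.

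The geometric Satake equivalence \cite{MV} has been extended in two directions. For arbitrary $G$, the equivariant perverse sheaves on $\Gr$ are the representations of $\hat G^I$, where $I$ acts on the dual group $\hat G$ by pinned automorphisms. This is due to Zhu \cite{Zhu} for tame groups and to Richarz \cite{Ri1} in general. For split $G$, the sheaves twisted by a central extension of $LG$ are the representations of a \emph{metaplectic dual group} $H$. This is due to Finkelberg and Lysenko \cite{FL}; see also \cite{Re,Ly,GL,Zhao}. We treat the problem of finding the common generalization. One would guess that the answer is $\Rep(H^I)$. This turns out to be false, and we determine what replaces it.

Let $\cK$ be the group of Kummer local systems on $\Gm$, written additively. A \emph{twisting} is a finite family of representations $\cG\to\SL(\cV_j)$ together with elements $\chi_j\in\cK$, cf.\ Definition \ref{twisting}. Each $\cV_j$ defines a determinant line bundle on $\Gr$. Let $\Sat$ be the category of $L^+\cG$-equivariant $\ell$-adic perverse sheaves on $\Gr$ with monodromy $\chi_j$ along these line bundles.

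Let $T$ be the centralizer of a maximal split torus of $G$, and let $X=X_*(T)$. The twisting defines a quadratic form and a bilinear form on $X$ with values in $\cK$,
\[
q(\la)=\sum_j\Big(\tfrac12\sum_{\omega}\langle\omega,\la\rangle^2\Big)\chi_j,\qquad
b(\la,\mu)=\sum_j\Big(\sum_{\omega}\langle\omega,\la\rangle\langle\omega,\mu\rangle\Big)\chi_j,
\]
where $\omega$ runs through the absolute weights of $\cV_j$ with multiplicity. Put
\[
X^\sharp=\{\la\in X\mid b(\la,X)=0\},\qquad \La=\{\la\in X_I\mid b(\la,X^I)=0\}.
\]
The image $\La^\sharp$ of $X^\sharp$ in the coinvariants $X_I$ has finite index in $\La$. A superscript $+$ denotes dominant elements.

\bigskip
\noindent{\bf Theorem A.} \emph{The category $\Sat$ is semi-simple and stable under convolution. Its simple objects are the twisted intersection complexes $\IC_\la$ with $\la\in\La^+$.}
\bigskip

Let $\Sat_\eta$ be the corresponding category for the split group $G_{\bar F}$. The split theory gives $\Sat_\eta\simeq\Rep(H,\epsilon)$. Here $H$ has character lattice $X^\sharp$, and $\epsilon\in H$ is a central element with $\epsilon^2=1$ which modifies the commutativity constraint by a sign. The Grassmannian of $G_{\bar F}$ degenerates to $\Gr$, and so there is a functor of nearby cycles $\Psi\colon\Sat_\eta\to\Sat$. Let $\Sat^\sharp\subset\Sat$ be the full subcategory of direct summands of objects $\Psi(\cA)$. Let $Z$ be the central subgroup of $H$ whose character group is the image of $X^\sharp$ in $\pi_1(G)_I$.

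\bigskip
\noindent{\bf Theorem B.} \emph{i) The functor $\Psi$ is monoidal and has finite monodromy. The simple objects of $\Sat^\sharp$ are the $\IC_\la$ with $\la\in\La^{\sharp,+}$.\smallskip\\
ii) There is a unique symmetric structure on $\Sat^\sharp$ for which $\Psi$ is symmetric.\smallskip\\
iii) The monodromy defines an action of a finite quotient of $I$ on $H$, which preserves a Borel pair and induces the natural action on $X^\sharp$. There is a symmetric monoidal equivalence
\[
\Sat^\sharp\;\simeq\;\Rep(H_\cG,\epsilon),\qquad H_\cG=Z\cdot (H^I)^0,
\]
under which $\Psi$ is restriction and $\IC_\la$ is the irreducible representation of highest weight $\la$.}
\bigskip

For the trivial twisting one has $\La^\sharp=\La$, and $H_\cG$ is the group $\hat G^I$ of \cite{Zhu,Ri1}. In general $\La^\sharp\ne\La$. A similar discrepancy occurs for covers of non-split tori, cf.\ Weissman \cite{We}. For an arbitrary reductive group we describe only the subcategory $\Sat^\sharp$ as a tensor category. For simply connected simple groups we determine all of $\Sat$.

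So let $G$ be simply connected, absolutely almost simple and non-split. The \emph{standard twisting} attached to $\chi\in\cK$ is $(\mathrm{Lie}\,\cG,\chi)$, except that for $\SU_{2n+1}$ we use a lattice in the hermitian space in place of $\mathrm{Lie}\,\cG$, cf.\ \S\ref{unitary}. Let $N$ be the order of $q(\alpha^\vee)$ for a coroot $\alpha^\vee$. Since $\cK$ is divisible, every value of $q(\alpha^\vee)$ occurs.

\bigskip
\noindent{\bf Theorem C.} \emph{For these groups and the standard twistings, there is a connected semi-simple group $\tilde H_\cG$ and a monoidal equivalence $\Sat\simeq\Rep(\tilde H_\cG)$, under which $\Psi$ is restriction along an isogeny $\tilde H_\cG\to H_\cG\subset H$.\smallskip\\
i) If $G$ is not an odd unitary group, then $\tilde H_\cG$ is as follows.}
\[
\begin{array}{c|cccc}
G&{}^2A_{2n-1}&{}^2D_{n+1}&{}^2E_6&{}^3D_4,\ {}^6D_4\\ \hline
N\text{ odd}&\mathrm{PSp}_{2n}&\SO_{2n+1}&F_4&G_2\\
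N\text{ even}&\Symp_{2n}&\mathrm{Spin}_{2n+1}&F_4&G_2
\end{array}
\]
\emph{ii) Let $G=\SU_{2n+1}$, and let $\bar\cG$ be the reductive quotient of the special fiber of $\cG$. Then $\tilde H_\cG$ is as follows.}
\[
\begin{array}{c|ccc}
\text{order of }\chi&\text{odd}&2\bmod 4&0\bmod 4\\ \hline
\bar\cG=\SO_{2n+1}&\SO_{2n+1}&\Symp_{2n}&\SO_{2n+1}\\
\bar\cG=\Symp_{2n}&\SO_{2n+1}&\SO_{2n+1}&\Symp_{2n}
\end{array}
\]
\emph{iii) The isogeny has degree $2$ if the center of $G_{\bar F}$ is $\mu_e$ with $0<v_2(N)<v_2(e)$. Otherwise it is an isomorphism.}
\bigskip

Thus the naive guess fails in three ways. For $\SU_4$ and $N=2$ one has $H=\SO_6$, and the map from $\tilde H_\cG=\Symp_4$ to $H^I=\SO_5\times\{\pm1\}$ is neither injective nor surjective. For odd unitary groups the action of $I$ need not be pinned, and the two special parahorics can have different dual groups.

The closest other work known to us is that of Dhillon, Li, Yun and Zhu \cite{DLYZ}. They describe the affine Hecke categories of centrally extended, possibly twisted, loop groups by Soergel bimodules. This gives another way to study $\Sat$ as an abstract monoidal category. To our knowledge the relation with $H$ through nearby cycles, the symmetric structure, and the case of wild ramification are new.

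The overall plan is that of Gaitsgory \cite{Ga}, Zhu and Richarz. Their fiber functor, global cohomology, is not available for twisted sheaves. We instead construct the symmetry first, take an abstract fiber functor, and recognize the resulting subgroup of $H$ from the Euler characteristics of stalks. The monodromy is controlled by hyperbolic localization, as in Haines--Richarz \cite{HR}.

Theorem A is proven in \S1. Nearby cycles and fusion are the subject of \S2. Theorem B is proven in \S3 and Theorem C in \S4. The appendices contain a localization formula and the lemma on algebraic groups which is used in \S3.

\medskip
\noindent{\bf Notation.} Fix a prime $\ell\neq p$ and a separable closure $\bar F$ of $F$. Sheaves and dual groups have coefficients in $\Ql$. Kummer local systems have rank one and finite order prime to $p$, so $\cK\simeq\mathbb Q/\bZ[1/p]$. The Kummer local systems on a torus $S$ form the group $\mathrm{Hom}(X_*(S),\cK)$. Sheaves on ind-schemes have bounded support, and nilpotents are ignored.

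\section{Twisted sheaves on affine Grassmannians}

In \S1.1 and \S1.2 we set up the category $\Sat$. In \S1.3 we prove Theorem A, and in \S1.4 we attach a character to each object.

\subsection{Twistings}
By \cite[\S2]{Ri1} there is a smooth connected pointed curve $(C,x)$ over $k$, with completed local ring $\cO$ at $x$, over which $\cG$ extends to a smooth affine group scheme that is connected reductive outside $x$. We fix such an extension, again denoted $\cG$, and we freely replace $C$ by an \'etale neighborhood of $x$.

We may assume that $\cG$ contains a split torus which lifts a maximal torus $A_k$ of the special fiber. Its fiber $A$ over $F$ is a maximal split torus of $G$. The group $G$ is quasi-split. Let $T=Z_G(A)$, fix a Borel $F$-subgroup containing $T$, and let $W_0$ be the relative Weyl group. Note that $X_*(A)=X^I$.

\begin{dfn}\label{twisting}
A \emph{twisting} is a finite family $(\cV_j,\chi_j)_{j\in J}$, where $\chi_j\in\cK$ and $\cG\to\SL(\cV_j)$ is a representation on a vector bundle over $C$. We require the pair $(\cG,\cV_j)$ to be constant \'etale locally on $C\setminus x$.
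\end{dfn}

Let $\bT=\Gm^J$, with its Kummer local system $\chi=(\chi_j)$. Given a $\bT$-torsor on a scheme $Y$, a \emph{twisted complex} on $Y$ is a $(\bT,\chi)$-equivariant complex on the total space. A local section of the torsor identifies twisted complexes with ordinary ones. Hence perversity, nearby cycles, local acyclicity and the usual operations make sense for them. Verdier duality replaces $\chi$ by $-\chi$. The tensor product of twisted complexes for two torsors is twisted for the product torsor.

Let $\cE,\cE'$ be families of $\cG$-torsors on $C$ which are identified outside a divisor that is finite and flat over the base. The relative determinants of the associated bundles $\cV_j(\cE)$ and $\cV_j(\cE')$ form a $\bT$-torsor $\cL(\cE:\cE')$ on the base. There is an associative isomorphism
\begin{equation}\label{trans}
\cL(\cE:\cE'')\simeq\cL(\cE:\cE')\otimes\cL(\cE':\cE''),
\end{equation}
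and $\cL$ factors as a product when the divisor is a disjoint union. No signs occur here, because all relative ranks are zero for representations into $\SL$.

Let $\Gr_{C^n}\to C^n$ be the Beilinson--Drinfeld Grassmannian. It classifies $n$ points of $C$ and a $\cG$-torsor trivialized outside these points. It is a separated ind-scheme of ind-finite type \cite{He}, and it carries the torsor $\cL$, on which the positive loop group acts. By \cite[\S1]{Ri1}, the ind-scheme $\Gr_C$ is closed in the Grassmannian of a general linear group, and in particular it is ind-proper over $C$. Its fiber at $x$ is $\Gr$. Its fiber over $\bar F$ is the affine Grassmannian $\Gr_\eta$ of $G_{\bar F}$. We let $\Sat$ and $\Sat_\eta$ be the categories of equivariant twisted perverse sheaves on these two fibers.

The convolution space classifies chains of modifications $\cE_0,\cE_1,\cE_2$ with $\cE_0$ trivial, and the map $m$ forgets $\cE_1$. By \eqref{trans}, the twisted product $\cA\tbox\cB$ of equivariant twisted complexes is twisted for $m^*\cL$. We put $\cA\star\cB=m_*(\cA\tbox\cB)$. This product is associative, and its unit is the skyscraper sheaf at the base point.

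\subsection{Simple objects}
We use the following facts from \cite{PR,Zhu,Ri1}. Each $\nu\in X_I$ defines a point $t^\nu\in\Gr$. The $L^+\cG$-orbits are the orbits $\Gr^\la$ of the points $t^\la$ with $\la\in X_I^+$. They have connected stabilizers and dimension $d_\la=\langle2\rho,\la\rangle$, where $2\rho$ is the sum of the positive absolute roots. If $\Gr^\mu$ lies in the closure of $\Gr^\la$, then $\la-\mu$ is a sum of images of positive coroots. One has $\pi_0(\Gr)=\pi_1(G)_I$, and the parity of $d_\la$ is constant on each component. Finally, the point $z^\la\in\Gr_\eta$ defined by $\la\in X$ specializes to $t^{\bar\la}$, where $\bar\la$ is the image of $\la$ in $X_I$.

\begin{lem}\label{relevant}
The orbit $\Gr^\la$ carries a non-zero equivariant twisted local system if and only if $\la\in\La$. In this case there is a unique irreducible one, and it has rank one.
\end{lem}
\begin{proof}
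The stabilizer of $t^\la$ acts on the fiber of $\cL$ through a homomorphism $f$ to $\bT$. Since the stabilizer is connected, such a local system exists if and only if $f^*\chi$ is trivial, and then it is a sum of copies of a single one of rank one. The stabilizer has $A_k$ as a maximal torus, and $X_*(A_k)$ surjects onto the cocharacter lattice of its largest toric quotient. So it suffices to test triviality on $A_k$.

Decompose the lattice $\cV_j\otimes\cO$ into weight spaces for $A$. An element of $T(F)$ of class $\la$ acts on the $a$-weight space of $\cV_j\otimes F$ with a determinant of valuation $\pm\sum_{\omega|_A=a}\langle\omega,\la\rangle$, with a sign that depends only on conventions. Hence $A_k$ acts on the $j$-th line by the character $\pm\sum_\omega\langle\omega,\la\rangle\,\omega|_A$. Thus $f^*\chi=\pm b(\la,-)$ on $X_*(A)=X^I$.
\end{proof}

It follows that the simple objects of $\Sat$ are the intermediate extensions $\IC_\la$ with $\la\in\La^+$.

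\subsection{Parity and convolution}
The next argument is that of Lusztig \cite{Lu} and Lusztig--Yun \cite{LY}. We include it in order to make clear that it needs no tameness.

\begin{prop}\label{parity}
The stalks of $\IC_\la$ vanish in all degrees not congruent to $d_\la$ modulo $2$.
\end{prop}
\begin{proof}
Let $\Iw\subset L^+\cG$ be an Iwahori subgroup containing $A_k$, with pro-unipotent radical $\Iw^u$, and let $\Fl=LG/\Iw$. By \eqref{trans}, the torsor $\cL$ defines a central extension $\widetilde{LG}$ of $LG$ by $\bT$, which is split over $L^+\cG$. Then $\widetilde{LG}/\Iw^u\to\Fl$ is a torsor under $\tilde A=A_k\times\bT$.

For a Kummer local system $\kappa$ on $\tilde A$, let $D_\kappa$ be the category of $\Iw^u$-equivariant $\kappa$-twisted complexes on $\Fl$. Each Schubert cell $C_w$ is an affine space and carries a unique equivariant $\kappa$-twisted local system of rank one. Let $\Delta_w$ be its extension by zero, in degree $0$, and let $\IC^\kappa_w$ be its intersection complex. Call a complex \emph{even} if its stalks lie in even degrees. Up to shift, the pull-back of $\IC_\la$ to $\Fl$ is some $\IC_w^{(0,\chi)}$. So it is enough to show that each $\IC^\kappa_w[-l(w)]$ is even.

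Let $s$ be a simple reflection, with minimal parahoric $P_s$. The preimage of $P_s$ in $\widetilde{LG}$ has a reductive quotient $M_s$ of semi-simple rank one, with maximal torus $\tilde A$ and coroot $\alpha_s^\vee$. Let $p_1,p_2$ be the projections of $Y=\Fl\times_{LG/P_s}\Fl$. They are $\mathbb P^1$-bundles. Off the diagonal, the Bruhat decomposition of $M_s$ identifies the two pull-backs of the $\tilde A$-torsor up to the automorphism $s$ of $\tilde A$. This identification has a pole of type $\pm\alpha_s^\vee$ along the diagonal.

Let $\cA\in D_\kappa$. Off the diagonal we may regard $p_1^*\cA$ as a complex twisted by $p_2^*(s\kappa)$. \'Etale locally along the diagonal it is the exterior product of $\cA$ with the Kummer sheaf $\pm\kappa(\alpha_s^\vee)$ in a normal coordinate. If $\kappa(\alpha_s^\vee)=0$, extend it constantly across the diagonal. Otherwise extend it by zero, which is then a clean extension. Pushing forward along $p_2$ defines a triangulated functor $\Theta_s\colon D_\kappa\to D_{s\kappa}$. By the decomposition theorem, $\Theta_s$ preserves semi-simple complexes of geometric origin.

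We claim that each $\Theta_s\Delta_v$ is even. Let $y\in\Fl$. The line $p_1(p_2^{-1}(y))$ meets $C_v$ in the empty set, a point or an affine line. The stalk at $y$ is the compactly supported cohomology of a tame rank one local system on this intersection, from which $y$ is removed if $\kappa(\alpha_s^\vee)\ne0$. On an affine line such a local system is constant. The only other case to consider is a punctured affine line. There the monodromy at $y$ is non-trivial, so the cohomology vanishes. This proves the claim, and by d\'evissage $\Theta_s$ preserves even complexes.

Now write $w=\tau s_1\cdots s_r$ with $l(\tau)=0$ and $r=l(w)$. For a suitable twist of $\Delta_\tau$, the complex $\Theta_{s_r}\cdots\Theta_{s_1}\Delta_\tau$ lies in $D_\kappa$. It is even, semi-simple, supported on $\bar C_w$, and of rank one on $C_w$. Hence it has $\IC_w^\kappa[-r]$ as a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem A]
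Let $\IC_\la$ and $\IC_\mu$ be supported on the same component. By Proposition \ref{parity} and duality, the stalks of the first and the costalks of the second along the $\Iw^u$-orbits all lie in degrees of one parity. These orbits are affine spaces on which the cohomology sheaves are constant. D\'evissage over the orbits gives $\mathrm{Hom}(\IC_\la,\IC_\mu[1])=0$. So $\Sat$ is semi-simple.

Untwisted convolution on $\Gr$ preserves perversity by \cite[Theorem C]{Ri1}. Apply its right exactness to the extensions by zero of the shifted constant sheaves on $\Gr^\la$ and $\Gr^\mu$. This shows that the fiber of $\Gr^\la\mathbin{\tilde\times}\Gr^\mu$ over a point of $\Gr^\nu$ has dimension at most $\frac12(d_\la+d_\mu-d_\nu)$. This bound implies $\cA\star\cB\in{}^pD^{\le0}$ for twisted equivariant perverse sheaves $\cA,\cB$ as well. By duality, $\cA\star\cB$ is perverse.
\end{proof}

\subsection{Characters}
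Let $\Gm$ act on $\Gr_C$ through a regular dominant cocharacter of $A$. Each Iwahori orbit is a product of affine root groups, so the fixed points in $\Gr$ are the $t^\nu$. Likewise the fixed points in $\Gr_\eta$ are the $z^\la$. Let $e$ denote Euler characteristic. For $\cA\in\Sat$ put
\[
\ch(\cA)=\sum_{\nu\in X_I}(-1)^{\langle2\rho,\nu\rangle}\,e(\cA_{t^\nu})\,[\nu]\;\in\;\bZ[X_I].
\]

Call a section of $\cL$ over a $\Gm$-stable subscheme an \emph{eigensection} if $\Gm$ acts on it through a cocharacter of $\bT$. An eigensection turns equivariant twisted complexes into ordinary complexes. These are $\Gm$-equivariant once the action is composed with a power map that kills $\chi$.

\begin{lem}\label{chlem}
The map $\ch$ is an injective ring homomorphism $K_0(\Sat)\to\bZ[\La]^{W_0}$.
\end{lem}
\begin{proof}
The image lies in $\bZ[\La]$ by Lemma \ref{relevant}. It is $W_0$-invariant because $W_0$ has representatives in $L^+\cG$. The coefficient of $[\la]$ in $\ch(\IC_\la)$ is $1$, and all other dominant terms are smaller. This gives injectivity.

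The stalk of $\cA\star\cB$ at $t^\nu$ is the cohomology of $\cA\tbox\cB$ on $m^{-1}(t^\nu)$, and any point of $\cL_{t^\nu}$ is an eigensection over this fiber. The fixed points in the fiber are the pairs $(t^\mu,t^\nu)$. The stalk at such a point is $\cA_{t^\mu}\otimes\cB_{t^{\nu-\mu}}$. Hence $\ch$ is multiplicative by Lemma \ref{euler}.
\end{proof}

\section{Nearby cycles and fusion}

We recall the split case in \S2.1. In \S2.2 we show that the monodromy of $\Psi$ is finite, and in \S2.3 we use this to specialize the commutativity constraint.

\subsection{The generic fiber}
Let $K$ be an algebraic group and $\epsilon\in K$ a central element with $\epsilon^2=1$. We write $\Rep(K,\epsilon)$ for the symmetric monoidal category of representations of $K$, regarded as super vector spaces with parity $\epsilon$. As a monoidal category it is $\Rep(K)$.

For a root $\alpha$ of $G_{\bar F}$, let $N_\alpha$ be the order of $q(\alpha^\vee)$. Let $H$ be the connected reductive group whose maximal torus $T_H$ has character lattice $X^\sharp$, with roots $N_\alpha\alpha^\vee$ and coroots $\alpha/N_\alpha$. Let $S_\la\subset\Gr_\eta$ be the attractor of $z^\la$. Put $h_\la(\cA)=R\Gamma_c(S_\la,\cA)$, where $\cL$ is trivialized by an eigensection. The following theorem is our input from the split theory.

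\begin{thm}[\cite{FL,Re,Ly,GL,Zhao}]\label{split}
The category $\Sat_\eta$, with convolution and the commutativity constraint given by fusion, is equivalent to $\Rep(H,\epsilon)$ for a central element $\epsilon$ with $\epsilon^2=1$. For $\mu\in X^{\sharp,+}$, the sheaf $\IC_\mu$ corresponds to the irreducible representation of highest weight $\mu$. The complex $h_\la(\cA)$ is concentrated in degree $\langle2\rho,\la\rangle$, and its dimension is the multiplicity of the weight $\la$ in the corresponding representation.
\end{thm}

Let $\Psi$ be the functor of nearby cycles for $\Gr_C\times_C\mathrm{Spec}\,\cO$. Nearby cycles preserve perversity and commute with smooth pull-back, proper push-forward and exterior products. These properties are local, so they hold for twisted complexes. As in \cite{Ga}, they make $\Psi$ a monoidal functor $\Sat_\eta\to\Sat$.

\subsection{Hyperbolic localization}
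Let $M$ be a closed subscheme of $\Gr_C\times_C\mathrm{Spec}\,\cO$ which is projective over $\cO$, stable under the positive loop group, and contains the supports under consideration. It embeds equivariantly in a projective space. So each fixed point $t^\nu$ of $M$ has a $\Gm$-stable affine neighborhood on which $\cL$ has an eigensection. This neighborhood contains the attractors in $M$ of $t^\nu$ and of all $z^\la$ with $\bar\la=\nu$. We use its eigensection to define the functors $h_\la$, and to define $h_\nu$ on the special fiber in the same way.

Hyperbolic localization of $\Gm$-equivariant complexes commutes with nearby cycles \cite[\S3]{Ri2}. Since the fixed locus is quasi-finite over $\cO$, this gives
\begin{equation}\label{hyp}
h_\nu(\Psi\cA)\;\simeq\;\bigoplus_{\bar\la=\nu}h_\la(\cA).
\end{equation}
If $\cA$ is defined over a finite extension $F'/F$, then \eqref{hyp} is equivariant for $\mathrm{Gal}(\bar F/F')$.

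\begin{prop}\label{finite}
Let $\mu\in X^{\sharp,+}$.\smallskip\\
i) The element $\ch(\Psi\IC_\mu)$ is the image in $\bZ[\La^\sharp]$ of the character of the representation of $H$ of highest weight $\mu$.\smallskip\\
ii) An open subgroup of $I$ acts trivially on $\Psi\IC_\mu$.
\end{prop}
In ii), the sheaf $\IC_\mu$ is descended to a splitting field by requiring that its stalk at a chosen rational point of $\cL_{z^\mu}$ be the trivial Galois module.
\begin{proof}
By Lemma \ref{euler}, the complex $h_\nu(\cB)$ has the same Euler characteristic as the stalk of $\cB$ at $t^\nu$. So i) follows from \eqref{hyp} and Theorem \ref{split}.

The same remark shows that $\bigoplus_\nu h_\nu$ kills no simple object. It is therefore faithful on the semi-simple category $\Sat$. By \eqref{hyp} it remains to show that the Galois action on each $h_\la(\IC_\mu)$ is finite. By \cite{MV}, one has $\dim(S_\la\cap\Gr_\eta^{\mu'})\le\langle\rho,\la+\mu'\rangle$. Together with the strict support condition for $\IC_\mu$, this shows that the smaller orbits contribute nothing in degree $\langle2\rho,\la\rangle$. So $h_\la(\IC_\mu)$ is a quotient of the top compactly supported cohomology of $S_\la\cap\Gr_\eta^\mu$ with coefficients in a local system of finite order. The Galois action on this space is finite, since $k$ is algebraically closed and Tate twists are trivial.
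\end{proof}

\subsection{Fusion}
We abbreviate ``universally locally acyclic'' by ULA.

\begin{lem}\label{model}
Let $\cA\in\Sat_\eta$. There are a smooth connected curve $C'$ dominating $C$, an embedding $k(C')\subset\bar F$ over $k(C)$ centered at a point $x'\in C'$, and an equivariant twisted complex $\cA'$ on $\Gr_C\times_CC'$ with the following properties. It is ULA over $C'$ with perverse fibers, its fiber over $\bar F$ is $\cA$, and its fiber over $x'$ is $\Psi\cA$.
\end{lem}
\begin{proof}
The object $\cA$ is a sum of sheaves $\IC_\mu$, and these are defined over a finite extension of $k(C)$. By Proposition \ref{finite} ii) we may enlarge this extension so that inertia at $x'$ acts trivially on $\Psi\cA$. By generic local acyclicity, $\cA$ spreads out to a ULA complex over a punctured neighborhood of $x'$. Take its intermediate extension. Its vanishing cycles at $x'$ are zero because the monodromy is trivial.
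\end{proof}

For $\cA,\cB\in\Sat_\eta$, applying $\Psi$ to the commutativity constraint gives an isomorphism
\[
c_{\cA,\cB}\colon\Psi\cA\star\Psi\cB\longrightarrow\Psi\cB\star\Psi\cA .
\]

\begin{prop}\label{natural}
The isomorphisms $c_{\cA,\cB}$ are natural with respect to all morphisms $\Psi\cA_1\to\Psi\cA_2$ and $\Psi\cB_1\to\Psi\cB_2$ in $\Sat$.
\end{prop}
\begin{proof}
A ULA complex with perverse fibers over a smooth base is, up to shift, the intermediate extension of its restriction to any dense open subset of the base. Indeed, its $*$- and $!$-restrictions over a smooth stratum of codimension $r>0$ lie in perverse degrees $-r$ and $r$. So an isomorphism between two such complexes over a dense open subset extends uniquely.

Choose $\cA'$ and $\cB'$ as in Lemma \ref{model} over the same curve $C'$. There are two convolution spaces over $C'\times C'$. In one the first modification takes place at the first point, and in the other it takes place at the second point. Push $\cA'\tbox\cB'$ forward from the former, and $\cB'\tbox\cA'$ from the latter, to $\Gr_{C^2}\times_{C^2}C'^2$. Both complexes are ULA, and their fibers are perverse by Theorem A. Where the two points have different images in $C$, both are canonically $\cA'\boxtimes\cB'$, by the factorization of $\cL$. We obtain an isomorphism $c'$ between them over all of $C'^2$.

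At the generic point of the diagonal, $c'$ is by definition the commutativity constraint of $\Sat_\eta$. For ULA complexes, nearby cycles are given by restriction to the special fiber. Hence the fiber of $c'$ at $(x',x')$ is $c_{\cA,\cB}$.

Over $C'\times\{x'\}$ the same construction can be carried out with an arbitrary $\mathcal C\in\Sat$ in place of $\Psi\cB$. It gives isomorphisms $\Psi\cA\star\mathcal C\to\mathcal C\star\Psi\cA$ which are natural in $\mathcal C$. By uniqueness of extensions, for $\mathcal C=\Psi\cB$ this construction is the restriction of $c'$. So $c_{\cA,\cB}$ is natural in the second variable. Naturality in the first follows from $c_{\cB,\cA}=c_{\cA,\cB}^{-1}$.
\end{proof}

\section{The dual group}

We now prove Theorem B. The only further ingredients are Deligne's theorem on fiber functors and Lemma \ref{recognize}.

\begin{proof}[Proof of Theorem B]
\emph{a) The symmetric structure.} By Proposition \ref{natural}, the $c_{\cA,\cB}$ define a commutativity constraint on the full subcategory of objects $\Psi\cA$. The axioms hold because they hold in $\Sat_\eta$. The constraint extends uniquely to direct summands, which proves ii).

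\smallskip\noindent
\emph{b) The subgroup.} The category $\Sat^\sharp$ is semi-simple. Each of its objects is dualizable and is killed by some Schur functor, since both properties pass from $\Rep(H,\epsilon)$ to images and to direct summands. By \cite{De} there is a fiber functor $\omega$ from $\Sat^\sharp$ to super vector spaces. As $\Ql$ is algebraically closed, $\omega\Psi$ is isomorphic to the forgetful functor. We get a homomorphism from $K=\mathrm{Aut}^\otimes(\omega)$ to $H=\mathrm{Aut}^\otimes(\omega\Psi)$. It is a closed immersion, because every object is a summand of some $\Psi\cA$. So $K$ is an ordinary algebraic group containing $\epsilon$, and
\[
\Sat^\sharp\simeq\Rep(K,\epsilon),
\]
with $\Psi$ corresponding to restriction. By semi-simplicity, $K$ is reductive.

\smallskip\noindent
\emph{c) Its characters.} The category $\Sat$ is graded by $\pi_0(\Gr)=\pi_1(G)_I$, and $\Psi$ is compatible with the map $\pi_1(G)\to\pi_1(G)_I$. This grading shows that $Z\subset K$.

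Let $D\subset T_H$ be the subgroup with character group $\La^\sharp$. It contains $Z$. The character group of $D/Z$ lies in the kernel of $X_I\to\pi_1(G)_I$. This kernel is the group of coinvariants of the coroot lattice, which is torsion free because $I$ permutes the simple coroots. So $D/Z$ is connected.

By Proposition \ref{parity}, all coefficients of $\ch(\cA)$ are non-negative. Hence Proposition \ref{finite} i) implies that $\ch$ maps $K_0(\Sat^\sharp)$ into $\bZ[\La^\sharp]$. Together with Lemma \ref{chlem}, this verifies the hypotheses of Lemma \ref{recognize}. After changing the identification of $\omega\Psi$ by an element of $H$, we conclude that $K=Z\cdot K^0$, that $D\subset K$, that $D^0$ is a maximal torus of $K^0$, and that $\ch$ is the character on $D$.

\smallskip\noindent
\emph{d) Its roots.} Let $W_K$ be the Weyl group of $K^0$. The characters of $K$ separate the $W_K$-orbits in $D^0$, and they are $W_0$-invariant. Since $D^0$ is irreducible, it follows that $W_0\subset W_K$.

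Each root of $K^0$ is the restriction of a root of $H$. So it lies on the line in $X_I\otimes\mathbb Q$ spanned by the image of a coroot of $G_{\bar F}$. These lines are exactly the $(-1)$-eigenspaces of the reflections in $W_0$. A reflection in a finite group is determined by its $(-1)$-eigenspace. Hence $W_K=W_0$, and $K^0$ has a pair of roots on each of these lines.

The irreducible representations of $K=Z\cdot K^0$ are therefore classified by their highest weights in $\La^{\sharp,+}$. The one of highest weight $\la$ corresponds to some $\IC_\mu$, and a comparison of characters gives $\mu=\la$. With Proposition \ref{finite} ii), this proves i).

\smallskip\noindent
\emph{e) The action of $I$.} The Grassmannian $\Gr_\eta$, its torsor and the fusion diagrams are defined over $F$. So $I$ acts on $\Sat_\eta$ by symmetric monoidal functors $\gamma_*$, and $\gamma_*\IC_\mu\simeq\IC_{\gamma\mu}$. There are canonical monoidal isomorphisms $\Psi\gamma_*\simeq\Psi$, compatible with composition. Hence $I$ acts on $H=\mathrm{Aut}^\otimes(\omega\Psi)$ by automorphisms $\theta_\gamma$ which fix $K$ pointwise.

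Suppose that $\gamma$ fixes a field of definition of $\IC_\mu$. Then it acts on $\Psi\IC_\mu$ by a monodromy operator $m_\gamma$, and by construction
\begin{equation}\label{conj}
\theta_\gamma(g)=\omega(m_\gamma)\,g\,\omega(m_\gamma)^{-1}\quad\text{on }\omega\Psi\IC_\mu,\qquad g\in H.
\end{equation}
Apply this to the constituents of a faithful representation. Proposition \ref{finite} ii) then shows that $I$ acts through a finite quotient. In particular $(H^I)^0$ is reductive.

The linear form $2\rho$ is a cocharacter of $D^0$ which is regular dominant for $H$. Since $I$ fixes it, $I$ preserves $T_H$ and the positive roots. The action on $X^\sharp$ is then read off from highest weights, so it is the natural one. Thus $(T_H^I)^0=D^0$, and $D^0$ is a maximal torus of $(H^I)^0$. The roots of $(H^I)^0$ lie on the lines considered in d), and they form a reduced root system. Since $K^0$ has roots on all of these lines, $K^0=(H^I)^0$. So $K=H_\cG$, which proves iii).
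\end{proof}

\section{Simply connected groups}

In this section $G$ is simply connected, absolutely almost simple and non-split, and the twisting is standard. We compute the lattices in \S4.1, reach the objects outside $\Sat^\sharp$ in \S4.2, and treat the odd unitary groups in \S4.3. Together these prove Theorem C.

\subsection{The lattices}
The group $G_{\bar F}$ is simply laced. Let $Q=X$ be the coroot lattice and $P$ the coweight lattice. Let $(\,,)$ be the invariant form for which coroots have square length $2$. Put $q_0=q(\alpha^\vee)$, so that $b(\la,\mu)=(\la,\mu)q_0$. For the adjoint representation $q_0=2h\chi$, where $h$ is the Coxeter number. For $\SU_{2n+1}$ one has $q_0=2\chi$.

The group $I$ permutes the simple coroots and the fundamental coweights. So $P_I$ is the dual lattice of $Q^I$, and $Q_I\subset P_I$ has quotient $(P/Q)_I$. Therefore
\[
X^\sharp=Q\cap NP,\qquad \La=Q_I\cap NP_I,
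\]
and
\[
\La/\La^\sharp\simeq\mathrm{coker}\big((P/Q)[N]\to(P/Q)_I[N]\big).
\]
The group $(P/Q)_I$ has order $2$ in types ${}^2A_{2n-1}$ and ${}^2D_{n+1}$, and it is trivial otherwise. Hence $\La=NQ_I$ for odd $N$, and $\La=NP_I$ for even $N$. The cokernel is trivial unless
\begin{equation}\label{bad}
P/Q\text{ is cyclic of order }e\text{ with }0<v_2(N)<v_2(e).
\end{equation}
In that case it has order $2$, and $\La^\sharp=NQ_I$.

The images of the coroots in $Q_I$ form a root system of type $C_n$, $B_n$, $F_4$, $G_2$ for the four columns of Theorem C i), and of type $BC_n$ for $\SU_{2n+1}$. Here $Z$ is trivial, so $H_\cG$ is connected. By step d) of \S3, its roots form a reduced subsystem of $N$ times this system, with the same Weyl group.

Suppose that \eqref{bad} does not hold. Then $\Sat=\Sat^\sharp$, and we take $\tilde H_\cG=H_\cG$. In the reduced types, the lattice and the roots give the table in i). For $\SU_{2n+1}$ the lattice is $N\bZ^n$, and $H_\cG$ is either $\SO_{2n+1}$ or $\Symp_{2n}$.

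\subsection{Enlarging the center}
Assume \eqref{bad}. The missing objects are obtained as nearby cycles for a larger group.

The group $G$ splits over a quadratic extension $E$, and the non-trivial element $\sigma$ of $\mathrm{Gal}(E/F)$ acts on $P/Q$ by $-1$. Choose $\varpi\in P$ generating $P/Q$, and put
\[
X'=\{(\mu,d)\in P\oplus\bZ\mid \mu\equiv d\varpi\bmod Q\},\qquad \sigma(\mu,d)=(\sigma\mu,-d).
\]
This is the cocharacter lattice of a quasi-split group $G'$ with derived group $G$, such that $G'/G$ is the norm one torus of $E/F$. Let $\cG'$ be the parahoric model of $G'$ for the same vertex. It acts on $\mathrm{Lie}\,\cG$, and through $G'/G$ on $\cO_E$, in both cases with determinant one. All of this is defined over the henselization of $C$ at $x$, and so over an \'etale neighborhood of $x$.

Consider the twisting of $\cG'$ given by $(\mathrm{Lie}\,\cG,\chi)$ and $(\cO_E,\chi')$. Its bilinear form is
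\[
b'\big((\mu,d),(\mu',d')\big)=2h(\mu,\mu')\chi+2dd'\chi'.
\]
Since $\cK$ is divisible, we can choose $\chi'$ with $b'((\varpi,1),(\varpi,1))=0$. The lattice $X'$ is generated by $Q$ and $(\varpi,1)$. Hence $Nb'=0$, that is, $NX'\subset X'^\sharp$. We mark all objects attached to $G'$ with a prime.

The map from $\Gr$ to the neutral component of $\Gr'$ is an isomorphism on reduced loci \cite[\S6]{PR}. It is compatible with the twistings, because $\cG$ acts trivially on $\cO_E$. Since $X'^I=Q^I$, we have $\La'\cap Q_I=\La$. So $\Sat$ is the monoidal subcategory of $\Sat'$ supported on the neutral component.

The lattice $\La$ is generated by $NQ_I$ and $N\bar\varpi$. As $N$ is even, $N(\varpi,1)$ has the same image in $X'_I$ as $(\frac N2(\varpi+\sigma\varpi),0)$, and this image is $N\bar\varpi\in Q_I$. Thus $\La\subset\La'^\sharp$. By Theorem B for $G'$, the category $\Sat$ is the neutral part of $\Sat'^\sharp$. It is therefore the category of representations of the connected group
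\[
\tilde H_\cG=H'_{\cG'}/Z'.
\]
This group has character lattice $\La=NP_I$, and its roots are $N$ times the images of the coroots. So it is the simply connected group listed in the table.

It remains to compare this with $\Psi$. The group $H_\cG$ is adjoint, so it embeds in the adjoint group of $H$. Hence every object of $\Sat^\sharp$ is a summand of a sum of objects $\Psi\IC_\mu$ with $\mu\in NQ$. These $\IC_\mu$ lie in both $\Sat_\eta$ and $\Sat'_\eta$, with the same fusion. So the symmetric structures coming from $G$ and from $G'$ agree on $\Sat^\sharp$. The inclusion $\Sat^\sharp\subset\Sat$ thus corresponds to an isogeny $\tilde H_\cG\to H_\cG$, of degree $[\La:\La^\sharp]=2$. This completes the proof of Theorem C i) and iii).

\subsection{Odd unitary groups}\label{unitary}
Let $G=\SU_r$ with $r=2n+1$, split over the quadratic extension $E$, and let $I_E=\mathrm{Gal}(\bar F/E)$. The standard twisting is given by a $\cG$-stable lattice in the hermitian space, viewed as an $\cO$-module. For $p\ne2$ we use the lattice $V$ defined below. For $p=2$ any choice will do.

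Write $X=\{\la\in\bZ^r\mid\sum\la_i=0\}$, let $e_1,\dots,e_r$ be the standard basis of $\bZ^r$, and put
\[
\mu=N(e_1-e_r),\qquad \mu'=N(e_1-e_{n+1}).
\]
The sheaf $\IC_\mu$ corresponds to the adjoint representation of $H$. We define it over $E$ as in Proposition \ref{finite}.

Let $\la$ be in the Weyl orbit of $\mu$. Then $S_\la$ meets the support of $\IC_\mu$ in an affine space, which is an orbit of a unipotent subgroup of the positive loop group. So $h_\la(\IC_\mu)$ is, up to shift, the stalk of $\IC_\mu$ at the value of our eigensection at $z^\la$. This value is a generator of $\cL_{z^\la}$ over $\cO_E$. By equivariance, $I_E$ acts on this line by a character $\psi_\la$, which is the pull-back of $\chi$ along an element of $E^\times$.

\begin{lem}\label{criterion}
If $H_\cG=\SO_{2n+1}$, then $\psi_{\mu'}=\psi_\mu$. If $H_\cG=\Symp_{2n}$, then $\psi_{\mu'}/\psi_\mu$ takes the value $-1$.
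\end{lem}
\begin{proof}
Let $\gamma\in I_E$. The operator $m_\gamma$ acts on the multiplicity spaces of the semi-simple object $\Psi\IC_\mu$. Since $\ch$ is the character, $m_\gamma$ has the same eigenvalues on $h_\nu(\Psi\IC_\mu)$ as on the $\nu$-weight space of $\omega\Psi\IC_\mu=\mathrm{Lie}\,H$. By \eqref{conj}, it acts on $\mathrm{Lie}\,H$ as a scalar multiple of $\theta_\gamma$.

The adjoint group of $H$ is $\mathrm{PGL}_r$. Inspection of the weights shows that $H_\cG$ maps to it by the vector representation of $\SO_{2n+1}$, or by the sum of the standard and the trivial representation of $\Symp_{2n}$.

In the first case the image has trivial centralizer. For $\gamma\in I_E$ the automorphism $\theta_\gamma$ is inner and fixes this image, so it is trivial. Hence $m_\gamma$ is a scalar, and $\psi_{\mu'}=\psi_\mu$ by \eqref{hyp}.

In the second case take $\gamma\in I\setminus I_E$. Then $\theta_\gamma$ is outer, so it has the form $g\mapsto\beta^{-1}\,{}^tg^{-1}\beta$ for a non-degenerate bilinear form $\beta$. This form is invariant under $\Symp_{2n}$. It is therefore the sum of a symplectic form of rank $2n$ and a form of rank one. Hence $\theta_{\gamma^2}$ is conjugation by the element which is $-1$ on the first summand and $1$ on the second. It acts by $1$ on the weight space of $\bar\mu$ and by $-1$ on that of $\bar\mu'$. By \eqref{hyp}, we get $\psi_{\mu'}(\gamma^2)=-\psi_\mu(\gamma^2)$.
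\end{proof}

\begin{proof}[Proof of Theorem C ii)]
If $\chi$ has odd order, then so do the $\psi_\la$, and Lemma \ref{criterion} gives $H_\cG=\SO_{2n+1}$. This includes the case $p=2$.

Let $p\ne2$. Take $C=\mathrm{Spec}\,k[t]$ and $t=u^2$. Write $i^*=r+1-i$. Let $a\in\{0,1\}$, and put $a_i=a$ for $i\ne n+1$ and $a_{n+1}=0$. Let $V$ be the free $k[u]$-module with basis $v_1,\dots,v_r$. Give it a hermitian form for $u\mapsto-u$ which pairs $v_i$ with $v_{i^*}$ to $\pm u^{a_i}$, and all other pairs to zero. The connected stabilizers of $V$ represent the two classes of special parahorics \cite[\S4]{PR}. One has $\bar\cG=\SO_{2n+1}$ for $a=0$, and $\bar\cG=\Symp_{2n}$ for $a=1$.

Write $E=k(\!(y)\!)$, so that the moving point is $t=y^2$. The section $z^\la$ is given by the $k[\![y]\!][u]$-lattice
\[
V_\la=\bigoplus_i\,(u-y)^{\la_i}(u+y)^{-\la_{i^*}}\,k[\![y]\!][u]\,v_i .
\]
Over $E$, its determinant relative to $V$ is the product of the contributions of $u=y$ and $u=-y$. Put $v_i'=u^{-a_i}v_{i^*}$. Let $\delta_\la$ be the generator of this line obtained by wedging the vectors $(u-y)^jv_i$ at the first point and $(u+y)^jv_i'$ at the second.

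The positive loop group over $E$ is $\SL_r(E[\![u-y]\!])$. It acts at the second point through the hermitian duality, and up to signs $(v_i')$ is the basis dual to $(v_i)$. Hence signed permutation matrices permute the $\delta_\la$ up to constants in $k^\times$. So the stalks of $\IC_\mu$ at $\delta_\mu$ and at $\delta_{\mu'}$ are isomorphic Galois modules.

We compare $\delta_\la$ with an integral generator. Consider a rank one lattice generated by $(u-y)^c(u+y)^d\,v$. If $c$ is increased by one, the quotient is generated integrally by this vector. Its class at $u=y$ is $(2y)^d(u-y)^c\,v$. The same holds, up to sign, with the two points exchanged. By induction, for all $c,d\in\bZ$, an integral generator of the relative determinant is $y^{cd}$ times the product of the two monomial generators. Passing from $v_{i^*}$ to $v'_i$ contributes a further factor $\pm y^{-a_i\la_i}$. So $y^{-f(\la)}\delta_\la$ is an integral generator, where
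\[
f(\la)=\sum_i\la_i\la_{i^*}+\sum_ia_i\la_i .
\]
We have $f(\mu)=-2N^2$ and $f(\mu')=N^2+aN$. Since $2N\chi=0$, the character $\psi_{\mu'}/\psi_\mu$ is the monodromy at $y=0$ of the Kummer sheaf
\[
(N+a)N\chi .
\]

By Lemma \ref{criterion}, $H_\cG=\Symp_{2n}$ if and only if this sheaf is non-trivial. Recall that $N$ is the order of $2\chi$. So $N\chi$ has order $2$ if $\chi$ has even order, and it is zero otherwise. For $a=0$ the condition is that $\chi$ has order $2N$ with $N$ odd. For $a=1$ it is that $\chi$ has order $2N$ with $N$ even. This is the table.
\end{proof}

\appendix

\section{Localization of Euler characteristics}

The following lemma is well known. We recall the proof because in positive characteristic the Euler characteristic of a sheaf is not determined by its ranks.

\begin{lem}\label{euler}
Let $\Gm$ act on a separated scheme $Y$ of finite type over an algebraically closed field. Let $\cA$ be a constructible complex whose cohomology sheaves are equivariant. Then $R\Gamma_c(Y,\cA)$ and $R\Gamma_c(Y^{\Gm},\cA)$ have the same Euler characteristic.
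\end{lem}
\begin{proof}
By Rosenlicht's theorem on generic quotients, Hilbert 90 and noetherian induction, the complement of the fixed locus has a stratification by stable pieces of the form $(\Gm/\mu_d)\times Y'$, with trivial action on $Y'$. An equivariant sheaf on such a piece is a direct sum of exterior products of Kummer sheaves with sheaves on $Y'$. A Kummer sheaf on $\Gm$ has Euler characteristic zero. The K\"unneth formula and additivity now give the result.
\end{proof}

\section{Recognizing a subgroup from its characters}

Let $H$ be a connected reductive group over $\Ql$, with maximal torus $T_H$ and Weyl group $W$. Let $Z\subset D\subset T_H$ be closed subgroups such that $Z$ is central in $H$ and $D/Z$ is connected. We write $R(-)$ for the representation ring.

\begin{lem}\label{recognize}
Let $K\subset H$ be a reductive subgroup containing $Z$, not necessarily connected. Let $\ch\colon R(K)\to R(D)$ be an injective ring homomorphism which respects the gradings by $X^*(Z)$. Assume that its composition with $R(H)\to R(K)$ is restriction to $D$. Then $K=Z\cdot K^0$. After replacing $K$ by a conjugate, $D$ is contained in $K$, the torus $D^0$ is maximal in $K^0$, and $\ch$ is restriction to $D$.
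\end{lem}
\begin{proof}
The ring $R(K/Z)$ embeds in the domain $R(D/Z)$. The representation ring of a non-trivial finite group has zero divisors. So $K/Z$ is connected, and $K=Z\cdot K^0$.

After conjugation, a maximal torus $T'$ of $K^0$ lies in $T_H$. Put $D'=Z\cdot T'$, and let $W'$ be the Weyl group of $K^0$. Then $R(K)\otimes\Ql$ is the coordinate ring of $D'/W'$. So $\ch$ defines a dominant $Z$-equivariant morphism $c\colon D\to D'/W'$ over $T_H/W$.

For each $s\in D^0$ there is thus some $w\in W$ such that $ws\in D'$ and $c(s)$ is the class of $ws$. For fixed $w$ this is a closed condition on $s$. Since $D^0$ is irreducible, a single $w$ works for all $s$. Conjugating $K$ once more, we may take $w=1$. Now $D=Z\cdot D^0$, so $D\subset D'$ and $c$ is the natural map. As $c$ is dominant, $\dim D^0=\dim T'$. Hence $D^0=T'$.
\end{proof}

\end{document}
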